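# A short proof of Li's theorems on the homology of topological full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xin Li attached a K-theory spectrum to every ample groupoid $G$. He proved that its homology is the homology of $G$. For minimal groupoids with comparison and without isolated units, he also proved that the base component of its infinite loop space has the homology of the topological full group. We give short proofs of both theorems in their full generality. Beyond textbook algebraic topology, we use only Segal's delooping theorem and the group completion theorem.

## 1. Introduction

### 1.1. The theorems

Let $G$ be an ample groupoid with nonempty, locally compact Hausdorff unit space $G^{(0)}$. We do not assume that $G$ is Hausdorff, effective or second countable.

Put $\Gamma=\mathcal R\times G$, where $\mathcal R$ is the full equivalence relation on $\mathbb N$. The unit space of $\Gamma$ is $X=\mathbb N\times G^{(0)}$. We call the sets $\{i\}\times G^{(0)}$ *levels*, and identify $G$ with the restriction of $\Gamma$ to the first level. A *bisection* always means a compact open bisection of $\Gamma$.

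Li's permutative groupoid $\mathfrak B$ has as objects the finite lists $(U_1,\dots,U_m)$ of compact open subsets of $G^{(0)}$. We regard such a list as the compact open set $\coprod_i\{i\}\times U_i\subseteq X$. A morphism $u\to v$ is a bisection with source $u$ and range $v$, and $\oplus$ is concatenation. Let $\mathbb K$ be the K-theory spectrum of $\mathfrak B$, recalled in §1.4.

Write $F(u)=\operatorname{Aut}_{\mathfrak B}(u)$. For open $V\subseteq X$, let $F(V)$ be the union of the groups $F(u)$ over compact open $u\subseteq V$, with elements extended by the identity. Let $D(V)$ be its commutator subgroup. The topological full group is $F(G)=F(G^{(0)})$, and $D(G)=D(G^{(0)})$.

The groupoid $G$ is *minimal* if every orbit is dense. It has *comparison* if the following holds for all nonempty compact open $U,V\subseteq G^{(0)}$: if $\mu(U)<\mu(V)$ for every nonzero invariant Radon measure $\mu$, then some bisection has source $U$ and range contained in $V$. The case of no such measures is allowed.

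**Theorem A.** *For every $G$ and every abelian group $M$,*
$$\tilde H_*(\mathbb K;M)\cong H_*(G;M).$$

**Theorem B.** *Suppose that $G$ is minimal and has comparison, and that $G^{(0)}$ has no isolated points. Then, for every abelian group $M$,*
$$H_*(F(G);M)\cong H_*(\Omega^\infty_0\mathbb K;M).$$
*Likewise, $D(G)$ has the homology of the universal cover of $\Omega_0^\infty\mathbb K$.*

The main step towards Theorem B is Morita invariance. Call an $F(V)$-module *abelian* if $D(V)$ acts trivially on it.

**Theorem C.** *Under the hypotheses of Theorem B, let $U\subseteq V$ be nonempty open subsets of $X$. Then $H_*(F(U);M)\to H_*(F(V);M)$ is an isomorphism for every abelian $F(V)$-module $M$. The inclusion $D(U)\to D(V)$ is a homology isomorphism with any constant coefficients.*

### 1.2. Previous proofs

These theorems are due to Li [9], following Szymik and Wahl's work on Higman–Thompson groups [16].

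Li proves Theorem A by resolving $\mathfrak B$ with auxiliary permutative categories. To analyse their spectra he uses:

- three applications of Quillen's Theorem A;
- two applications of Thomason's homotopy colimit theorem;
- the Barratt–Priddy–Quillen theorem;
- a Mayer–Vietoris induction, which handles non-Hausdorff groupoids.

He proves Theorem C with the homological stability machine of Randal-Williams and Wahl [13]. Its input comes from two separate connectivity proofs, each of which retriangulates spheres to remove bad simplices.

Kupers, Lemann, Malkiewich, Miller and Sroka [8] prove versions of Theorems B and C for assemblers, including abelian coefficients, again using [13]. Results related to Theorem A for scissors congruence under a group action appear in [2]. Delarue [5] recomputes the stable homology of the Higman–Thompson groups by scanning. I know of no proof other than Li's of Theorem A in full generality.

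### 1.3. What is new

The contribution of this paper is the proofs, which use none of the machinery just listed.

1. **Theorem A is computed on one category.** Let $\mathcal E$ be the category of compact open sets and embeddings. The $n$th space of $\mathbb K$ is the homotopy colimit over $\mathcal E$ of the spaces of locally constant maps to $S^n$. The Künneth theorem and the bar resolution then identify both sides of Theorem A with the homology of one functor on $\mathcal E$. Non-Hausdorff groupoids need no extra step.

2. **One coning argument replaces both connectivity proofs.** Theorem C needs no good stability range, because sets can be cut into arbitrarily small pieces. A crude chain contraction is therefore enough. We apply it to small compact open sets when there is an invariant measure, and to single points when there is none.

The second argument also gives a statement about arbitrary ample groupoids: deleting a point with infinite orbit does not change the homology of the full group (Corollary 3.4).

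Several ideas have precedents. The homotopy colimit is modelled on Schlichtkrull's description of stable homotopy by finite sets and injections [14]. Crainic and Moerdijk [4] use embedding categories to compute the cohomology of étale groupoids. The spectral sequence in §3 is Quillen's usual stability argument. The coning is an ordered, chain-level form of the common-neighbour criterion for clique complexes; see [7]. Monod and Nariman [12] and Andritsch [1] use tuples of germs at points in bounded cohomology.

### 1.4. Results used

We recall Segal's construction in the form of [6, §4], which is the form Li uses. Let $A$ be a finite pointed set, and put $A^\times=A\setminus\{*\}$. An object of $\mathfrak B(A)$ consists of objects $u_I$ for $I\subseteq A^\times$, with $u_\emptyset$ the unit, and isomorphisms
$$\varphi_{I,J}:u_I\oplus u_J\to u_{I\cup J}\qquad(I\cap J=\emptyset)$$
that are unital, associative and symmetric. Morphisms are families $u_I\to u'_I$ commuting with the $\varphi_{I,J}$. A pointed map $\alpha$ acts by $(\alpha_*u)_I=u_{\alpha^{-1}I}$.

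The space $\mathbb K_n$ is the realization of $q\mapsto|\mathfrak B(S^n_q)|$, where $S^n=(\Delta^1/\partial\Delta^1)^{\wedge n}$. By definition,
$$\Omega^\infty\mathbb K=\Omega\mathbb K_1,\qquad \tilde H_k(\mathbb K;M)=\operatorname*{colim}_n\tilde H_{n+k}(\mathbb K_n;M).$$

We use two classical theorems, valid for every small permutative category.

**(I) Delooping** [15, 10]. For $n\ge1$, the space $\mathbb K_n$ is $(n-1)$-connected and $\mathbb K_n\to\Omega\mathbb K_{n+1}$ is a weak equivalence. By Freudenthal's theorem, it follows that $\tilde H_k(\mathbb K;M)\cong\tilde H_{n+k}(\mathbb K_n;M)$ for $n>k+1$.

**(II) Group completion** [11, 15]. Let $\pi$ be the commutative monoid $\pi_0|\mathfrak B|$. The canonical map $|\mathfrak B|\to\Omega^\infty\mathbb K$ identifies $\pi_0\Omega^\infty\mathbb K$ with the Grothendieck group of $\pi$, and induces an isomorphism
$$H_*(|\mathfrak B|;\mathbb Z)[\pi^{-1}]\cong H_*(\Omega^\infty\mathbb K;\mathbb Z).$$

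From group homology [3] we use Shapiro's lemma and the hyperhomology spectral sequence. We also use that an element of a group acts trivially on its homology, where the action conjugates bar chains and multiplies their coefficients.

## 2. Proof of Theorem A

Fix an abelian group $M$. Let $\mathcal E$ be the category with the same objects as $\mathfrak B$, in which a morphism $u\to v$ is an *embedding*: a bisection with source $u$ and range contained in $v$. The empty set is initial, and the isomorphisms of $\mathcal E$ are the morphisms of $\mathfrak B$.

For a pointed set $A$, let $C(u,A)$ be the set of locally constant maps $u\to A$. This is a covariant functor on $\mathcal E$: an embedding $e$ transports a map $f$ to the range of $e$ and extends it by the base point, giving $e_*f$. In particular, $C(-,M)$ is a functor to abelian groups.

For any functor $\Phi:\mathcal E\to\mathrm{Ab}$, let $H_*(\mathcal E;\Phi)$ be the homology of the standard complex
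$$p\longmapsto\bigoplus_{u_0\to\dots\to u_p}\Phi(u_0).$$
It commutes with direct sums and filtered colimits in $\Phi$. For an object $w$ and an abelian group $B$,
$$H_*\big(\mathcal E;\mathbb Z[\mathcal E(w,-)]\otimes B\big)=B,\quad\text{concentrated in degree }0.\tag{1}$$
Indeed, this is the homology with coefficients in $B$ of the category of objects under $w$, which has an initial object. The case $w=\emptyset$ covers constant functors.

We show that both sides of Theorem A equal $H_*(\mathcal E;C(-,M))$.

### 2.1. The spectrum

Let $\mathcal E(A)$ be the category of pairs $(v,f)$ with $f\in C(v,A)$. A morphism $(v,f)\to(v',f')$ is an embedding $e:v\to v'$ with $e_*f=f'$.

**Lemma 2.1.** *The spaces $|\mathfrak B(A)|$ and $|\mathcal E(A)|$ are joined by a zigzag of homotopy equivalences that is natural in the finite pointed set $A$.*

*Proof.* Restricting $\varphi_{I,J}$ to the first summand gives an embedding $u_I\to u_{I\cup J}$. By associativity these embeddings compose correctly, and by symmetry they determine $\varphi$. Thus an object of $\mathfrak B(A)$ is the same as a functor $I\mapsto u_I$ from the poset of subsets of $A^\times$ to $\mathcal E$, with $u_\emptyset$ the unit, such that the images of $u_I$ and $u_J$ partition $u_{I\cup J}$ whenever $I\cap J=\emptyset$. Morphisms are natural isomorphisms.

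Let $\mathcal D(A)$ be the category of pairs $(u_\bullet,e)$, where $u_\bullet\in\mathfrak B(A)$ and $e:u_{A^\times}\to v$ is an embedding. A morphism consists of a morphism $u_\bullet\to u'_\bullet$ and an embedding $v\to v'$ that commute with $e$ and $e'$. A pointed map $\alpha:A\to A'$ acts by $\alpha_*$ on $u_\bullet$, and precomposes $e$ with $u_{\alpha^{-1}(A'^\times)}\to u_{A^\times}$.

There are functors, strictly natural in $A$,
$$\mathfrak B(A)\longleftarrow\mathcal D(A)\longrightarrow\mathcal E(A).$$
The left one forgets $e$. It has the left adjoint $u_\bullet\mapsto(u_\bullet,\mathrm{id})$.

The right one sends $(u_\bullet,e)$ to $(v,f)$, where $f$ equals $a$ on the image of $u_{\{a\}}$ and equals the base point elsewhere. The embeddings $u_I\to v$ identify $u_I$ with $f^{-1}(I)$. So this functor is an equivalence, with inverse given by $u_I=f^{-1}(I)$.

Both functors therefore induce homotopy equivalences. ∎

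**Proposition 2.2.** $\tilde H_k(\mathbb K;M)\cong H_k(\mathcal E;C(-,M))$ *for all $k\ge0$.*

*Proof.* Take $n>k+1$ and apply Lemma 2.1 to the sets $S^n_q$. It shows that $\mathbb K_n$ is weakly equivalent to the realization of the bisimplicial set
$$(p,q)\longmapsto\coprod_{u_0\to\dots\to u_p}C(u_0,S^n_q).$$
Writing $C(u,S^n)$ for the simplicial set $q\mapsto C(u,S^n_q)$, we obtain a spectral sequence
$$E^2_{pq}=H_p\big(\mathcal E;H_q(C(-,S^n);M)\big)\ \Longrightarrow\ H_{p+q}(\mathbb K_n;M).$$

Now $C(u,S^n)$ is the directed union of the products $(S^n)^{\mathcal P}$, over the finite clopen partitions $\mathcal P$ of $u$. By the Künneth theorem, for $q<2n$,
$$H_q(C(u,S^n);M)\cong\begin{cases}M&q=0,\\ C(u,M)&q=n,\\ 0&\text{otherwise.}\end{cases}$$
For $q=n$ the isomorphism sends $\xi$ to the function $x\mapsto(\mathrm{ev}_x)_*\xi\in H_n(S^n;M)=M$, so it is natural in $u$.

By (1), the row $q=0$ vanishes for $p>0$. The only other nonzero row below $q=2n$ is $q=n$. Hence $H_{n+k}(\mathbb K_n;M)\cong E^2_{k,n}$, and (I) finishes the proof. ∎

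### 2.2. The groupoid

Let $Z\to G^{(0)}$ be a local homeomorphism, with $Z$ possibly non-Hausdorff. Let $\mathscr C(Z)$ be the group of functions $Z\to M$ generated by the functions $m1_L$, where $m\in M$ and $L\subseteq Z$ is compact, open and Hausdorff. Local homeomorphisms between such spaces act on $\mathscr C$ by summation over fibres. By definition, $H_*(G;M)$ is the homology of $\mathscr C(G^{(\bullet)})$, where $G^{(\bullet)}$ is the nerve of $G$.

For compact open $w\subseteq G^{(0)}$, let $Z(w)$ be the set of continuous sections of $Z$ over $w$, and put $M[Z(w)]=\mathbb Z[Z(w)]\otimes M$.

Let $\mathcal P$ now range over the finite families of pairwise disjoint nonempty compact open subsets of $G^{(0)}$. Write $\mathcal P\le\mathcal P'$ if every member of $\mathcal P$ is a union of members of $\mathcal P'$. This order is directed.

**Lemma 2.3.** *Sending a section to the indicator function of its image gives an isomorphism*
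$$\operatorname*{colim}_{\mathcal P}\ \bigoplus_{w\in\mathcal P}M[Z(w)]\ \cong\ \mathscr C(Z).$$
*Here the transition maps send a section to the sum of its restrictions.*

*Proof.* Every compact open Hausdorff subset of $Z$ is a finite disjoint union of images of sections. This gives surjectivity.

For injectivity we may treat each $w\in\mathcal P$ separately. Suppose that $\xi=\sum m_iz_i\in M[Z(w)]$ gives the zero function, and let $x\in w$. Group the indices $i$ by the value $z_i(x)$. In each group the coefficients sum to zero. In each group the sections also agree near $x$, because $Z\to G^{(0)}$ is a local homeomorphism. So $\xi$ restricts to the zero formal sum near $x$. By compactness, it restricts to zero on every member of some finite clopen partition of $w$. ∎

For $u\in\mathcal E$, let $T_u$ be the space of arrows of $\Gamma$ with source in $G^{(0)}$ and range in $u$. We view it over $G^{(0)}$ by the source map. An embedding $u\to v$ gives an open embedding $T_u\to T_v$ by left multiplication. So
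$$\Phi_Z(u)=\mathscr C(T_u\times_{G^{(0)}}Z)$$
is a functor on $\mathcal E$.

**Lemma 2.4.** *We have $H_p(\mathcal E;\Phi_Z)=0$ for $p>0$, and projection to $Z$ induces an isomorphism $H_0(\mathcal E;\Phi_Z)\cong\mathscr C(Z)$.*

*Proof.* The sections of $T_u\times_{G^{(0)}}Z$ over $w$ form the set $T_u(w)\times Z(w)$. The embeddings $w\to u$ are exactly those sections in $T_u(w)$ on whose image the range map is injective. Every section restricts to embeddings on the members of a fine enough partition, because the range map is a local homeomorphism. So Lemma 2.3 gives, naturally in $u$,
$$\Phi_Z(u)\cong\operatorname*{colim}_{\mathcal P}\ \bigoplus_{w\in\mathcal P}\mathbb Z[\mathcal E(w,u)]\otimes M[Z(w)].$$
By (1), the homology is concentrated in degree zero, where it equals $\operatorname{colim}_{\mathcal P}\bigoplus_wM[Z(w)]=\mathscr C(Z)$. ∎

**Proposition 2.5.** $H_*(\mathcal E;C(-,M))\cong H_*(G;M)$.

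*Proof.* Let $Y_p(u)$ be the space of tuples $(\gamma_0,\dots,\gamma_p)$ of elements of $T_u$ with a common range. The face maps omit entries, and the range map gives an augmentation $Y_0(u)\to u$. We obtain a complex, natural in $u$,
$$\cdots\to\mathscr C(Y_1(u))\to\mathscr C(Y_0(u))\to C(u,M)\to0.$$
It is exact. Indeed, the range map $T_u\to u$ has the continuous section $\theta(i,x)=((i,1),x)$, and inserting $\theta$ of the common range as the first entry gives a contracting homotopy.

The change of variables
$$(\gamma_0,\dots,\gamma_p)\longmapsto(\gamma_0;\ \gamma_0^{-1}\gamma_1,\dots,\gamma_{p-1}^{-1}\gamma_p)$$
identifies $Y_p(u)$ with $T_u\times_{G^{(0)}}G^{(p)}$, naturally in $u$. Here $G^{(p)}$ lies over $G^{(0)}$ by the range of its first arrow. The resulting projections $Y_p(u)\to G^{(p)}$ commute with the face maps.

Thus $C(-,M)$ is resolved by the functors $\Phi_{G^{(p)}}$, which have no higher homology by Lemma 2.4. Its homology is therefore that of the complex $H_0(\mathcal E;\Phi_{G^{(\bullet)}})=\mathscr C(G^{(\bullet)})$. ∎

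Propositions 2.2 and 2.5 prove Theorem A.

## 3. Removing a small set

In this section $G$ is still arbitrary. Let $Q\subseteq X$ be either a nonempty compact open set or a single point. A *copy* of $Q$ is a bisection with source $Q$ in the first case, and an arrow of $\Gamma$ with source $Q$ in the second. A copy $e$ is *in* $V$ if its range $r(e)$ lies in $V$. Copies are *disjoint* if their ranges are.

Call an open set $V\subseteq X$ **$N$-roomy** (for $Q$) if, given at most $N$ copies of $Q$, there is a copy in $V$ disjoint from all of them. The given copies may overlap. Open supersets of an $N$-roomy set are $N$-roomy. Removing the ranges of $k$ copies from an $(N+k)$-roomy set leaves an $N$-roomy set.

For open $V$, let $W_p$ be the set of tuples $\sigma=(e_0,\dots,e_p)$ of pairwise disjoint copies in $V$. The set $W_{-1}$ consists of the empty tuple. Omitting entries makes $\mathbb ZW_\bullet$ an augmented chain complex, and $F(V)$ acts on it by left multiplication. Put
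$$V_\sigma=V\setminus\bigcup_i r(e_i).$$

**Lemma 3.1.** *Let $\sigma=(e_0,\dots,e_p)\in W_p$.*

1. *The stabilizer of $\sigma$ in $F(V)$ is $F(V_\sigma)$.*
2. *Let $L\subseteq V_\sigma$ be compact open. Every permutation of the $e_i$ is realized by an element $t\in F(V\setminus L)$, which therefore commutes with $F(L)$. For an even permutation we can take $t\in D(V\setminus L)$.*

*Proof.* An element fixes $e_i$ exactly when it consists of units over $r(e_i)$. It then consists of units near $r(e_i)$, since $X$ is open in $\Gamma$. This proves the first statement.

If $Q$ is compact open, then $\tau\mapsto\coprod_ie_{\tau(i)}e_i^{-1}$ is a homomorphism from the symmetric group to $F(V\setminus L)$, and it realizes each permutation. Even permutations are products of commutators, so the second statement follows. If $Q$ is a point, first extend the arrows $e_i$ to bisections with a common source and disjoint ranges in $V\setminus L$. ∎

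Define $a_{-1}=1$ and $a_p=(p+1)(a_{p-1}+1)+1$.

**Lemma 3.2 (coning).** *If $V$ is $a_n$-roomy, then $\mathbb ZW_\bullet$ has a contracting homotopy in degrees $\le n$.*

*Proof.* We construct $h:\mathbb ZW_p\to\mathbb ZW_{p+1}$ for $-1\le p\le n$, such that $\partial h+h\partial=\mathrm{id}$ and such that $h\sigma$ involves at most $a_p$ copies for each $\sigma\in W_p$.

Send the empty tuple to any copy in $V$. For $\sigma\in W_p$ with $p\ge0$, the chain $z=\sigma-h\partial\sigma$ is a cycle by induction, and it involves at most $(p+1)(a_{p-1}+1)$ copies. Choose a copy $e$ in $V$ disjoint from all of these. Let $h\sigma$ be obtained by putting $e$ in front of every tuple of $z$. Then $\partial h\sigma=z$, as required. ∎

**Proposition 3.3.** *There are integers $N_n$, depending only on $n$, with the following property. If $V$ is $N_n$-roomy, $e$ is a copy in $V$, and $M$ is an abelian $F(V)$-module, then*
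$$H_q(F(V\setminus r(e));M)\longrightarrow H_q(F(V);M)$$
*is an isomorphism for $q\le n$.*

*Proof.* We use induction on $n$, starting from the empty statement for $n=-1$, with $N_{-1}=0$. Put
$$N'=N_{n-1}+a_n+3(n+3),\qquad N_n=N'+2.$$
Only the degree $q=n$ needs proof.

*Surjectivity when $V$ is $N'$-roomy.* Write $F=F(V)$. By Lemma 3.2, the hyperhomology spectral sequence
$$E^1_{pq}=H_q(F;\mathbb ZW_p\otimes M),\qquad p,q\ge0,$$
converges to $H_{p+q}(F;M)$ in total degrees at most $n$.

Let $p\le n+2$. The set $W_p$ is nonempty by roominess. Given two tuples in $W_p$, roominess provides a third that is disjoint from both, and Lemma 3.1(2) exchanges it with either of them. So $F$ acts transitively on $W_p$.

By Shapiro's lemma and Lemma 3.1(1), $E^1_{pq}\cong H_q(F(V_\sigma);M)$ for any $\sigma\in W_p$. Under this isomorphism, the map
$$\varepsilon_p:E^1_{pq}\to H_q(F;M)$$
induced by collapsing $W_p$ to a point is the map induced by the inclusion $F(V_\sigma)\subseteq F$.

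For $q<n$, the map $\varepsilon_p$ is an isomorphism: remove the entries of $\sigma$ one at a time and use the induction hypothesis. The maps $\varepsilon_p$ commute with all face maps. So in columns $p\le n+2$, each row $q<n$ is the complex
$$H_q(F;M)\xleftarrow{\,0\,}H_q(F;M)\xleftarrow{\,1\,}H_q(F;M)\xleftarrow{\,0\,}\cdots.$$
Hence $E^2_{pq}=0$ for $q<n$ and $1\le p\le n+1$. It follows that $H_n(F;M)\cong E^2_{0,n}$. In other words,
$$E^1_{1,n}\xrightarrow{\,d^1\,}E^1_{0,n}\xrightarrow{\,\varepsilon_0\,}H_n(F;M)\longrightarrow0\tag{2}$$
is exact. This proves surjectivity.

*Injectivity when $V$ is $(N'+2)$-roomy.* We show that $d^1=0$ in (2). Choose $\sigma=(e_0,e_1,e_2)\in W_2$. The set $V_{(e_0,e_1)}$ is $N'$-roomy, so the surjectivity just proved applies to it. Thus every class in $E^1_{1,n}$ is represented by $(e_0,e_1)\otimes c$, where $c$ is a bar cycle of $F(V_\sigma)$ with coefficients in $M$. Its image under $d^1$ is represented by
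$$e_1\otimes c-e_0\otimes c.$$

The cycle $c$ comes from $F(L)$ for some compact open $L\subseteq V_\sigma$. Lemma 3.1(2), applied to a $3$-cycle, gives $t\in D(V)$ that commutes with $F(L)$ and satisfies $te_0=e_1$. Since $M$ is abelian, $t$ carries $e_0\otimes c$ to $e_1\otimes c$. But $t$ acts trivially on $H_n(F;\mathbb ZW_0\otimes M)$, so these two cycles are homologous. ∎

If the orbit of a point meets $V$ in an infinite set, then $V$ is $N$-roomy for that point for every $N$. We obtain the following, with no assumption of minimality or comparison.

**Corollary 3.4.** *Let $V\subseteq X$ be open, and suppose that the $\Gamma$-orbit of $x\in V$ meets $V$ in an infinite set. Then $F(V\setminus\{x\})\to F(V)$ is a homology isomorphism with coefficients in any abelian $F(V)$-module.*

## 4. Proofs of Theorems C and B

Assume now that $G$ is minimal and has comparison, and that $G^{(0)}$ has no isolated points. Then every $\Gamma$-orbit meets every nonempty open subset of $X$ in an infinite set.

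### Proof of Theorem C

It suffices to compare both $F(U)$ and $F(V)$ with $F(u)$, for one nonempty compact open $u\subseteq U$ contained in a single level. Homology commutes with directed unions of groups. So we may assume that $U\subsetneq V$ are compact open and that $U$ lies in a single level.

**Case 1: there is a nonzero invariant Radon measure.** Extend each such measure $\mu$ to a $\Gamma$-invariant measure on $X$ by using it on every level. It is finite on compact sets. It is positive on every nonempty open set $O$, because by minimality any compact set is covered by the ranges of finitely many bisections with source in $O$.

Fix $n$ and put $N=N_n$. From each point of $V\setminus U$ there are arrows to $N+2$ distinct points of $U$. Extending these arrows to bisections and using compactness, we partition $V\setminus U$ into finitely many nonempty compact open sets $Q$, each lying in a single level and having $N+2$ disjoint copies in $U$.

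Fix one such $Q$, and let $R$ be what remains of $U$ after removing the ranges of at most $N$ copies of $Q$. Then $R$ is compact open, and
$$\mu(R)\ge2\mu(Q)>\mu(Q)\qquad\text{for every }\mu.$$
In particular $R\neq\emptyset$. Each of $Q$ and $R$ lies in a single level, so comparison gives a copy of $Q$ in $R$.

Thus $U$, and every open set containing it, is $N$-roomy for $Q$. Add the pieces $Q$ to $U$ one at a time. By Proposition 3.3, each step is a homology isomorphism in degrees at most $n$. Since $n$ was arbitrary, this case is proved.

**Case 2: there is no such measure.** Comparison now says that any compact open subset of a level embeds in any nonempty open set. A nonempty open set contains arbitrarily many disjoint nonempty open sets. Cutting $Q=V\setminus U$ into levels, we see that $Q$ has two disjoint copies in any nonempty open set.

Choose $x\in U$, and put $U'=U\setminus\{x\}$ and $V'=V\setminus\{x\}=U'\sqcup Q$. By Corollary 3.4, it suffices to treat the inclusion $F(U')\to F(V')$.

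Let $L\subseteq U'$ be compact open. The open set $U'\setminus L$ is nonempty, because $x$ is not isolated, so it contains two disjoint copies of $Q$. Cyclically permute these two copies and the identity copy of $Q$. By Lemma 3.1(2), this gives $t\in D(V')$ such that
$$t\text{ commutes with }F(L),\qquad t\,F(L\sqcup Q)\,t^{-1}\subseteq F(U').$$
The element $t$ acts trivially on $M$.

Every cycle of $F(V')$ comes from some $F(L\sqcup Q)$. Conjugating it by $t$ gives a homologous cycle that comes from $F(U')$. This proves surjectivity.

If a cycle of $F(U')$ bounds in $F(V')$, then for some $L$ it comes from $F(L)$ and bounds in $F(L\sqcup Q)$. Conjugation by $t$ fixes the cycle and moves the bounding chain into $F(U')$. This proves injectivity.

**Commutator subgroups.** The result for $H_1(-;\mathbb Z)$ identifies $F(U)/D(U)$ with $\Lambda=F(V)/D(V)$. For an abelian group $B$, apply the result to the abelian module $\mathbb Z[\Lambda]\otimes B$. By Shapiro's lemma, it says that $H_*(D(U);B)\to H_*(D(V);B)$ is an isomorphism. ∎

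### Proof of Theorem B

By the universal coefficient theorem, it suffices to use integral coefficients. Fix a nonempty compact open set $u\subseteq G^{(0)}$. By Theorem C, we may replace $F(G)$ and $D(G)$ by $F(u)$ and $D(u)$.

Let $Y$ be the component of $\Omega^\infty\mathbb K$ corresponding to $u$. Like every component, it is homotopy equivalent to $\Omega_0^\infty\mathbb K$. We show that the canonical map $BF(u)\to Y$ is a homology isomorphism.

Since $\mathfrak B$ is a groupoid,
$$H_*(|\mathfrak B|)=\bigoplus_{[v]\in\pi}H_*(F(v)).$$
Multiplication by $[z]\in\pi$ is induced by the inclusions $F(v)\to F(v\oplus z)$. By Theorem C, it maps $H_*(F(u))$ isomorphically onto $H_*(F(u\oplus z))$. So no nonzero class of $H_*(F(u))$ dies in the localization (II), which proves injectivity.

By (II), the group $H_*(Y)$ is spanned by fractions $a/[z]$, where $a\in H_*(F(v))$ and $[v]-[z]=[u]$ in the Grothendieck group. After multiplying numerator and denominator by a suitable element of $\pi$, we may assume that $v=u\oplus z$. Then $a=b\cdot[z]$ for some $b\in H_*(F(u))$, so the fraction equals $b$. This proves surjectivity, and hence the first assertion.

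The group $\Lambda=\pi_1Y$ is abelian, so it equals $H_1(Y)=F(u)/D(u)$. The map therefore lifts to a map $BD(u)\to\tilde Y$ of $\Lambda$-coverings, where $\tilde Y$ is the universal cover.

The group $\Lambda$ acts trivially on $H_*(\tilde Y)$, since $Y$ is equivalent to a connected H-space. It also acts trivially on $H_*(D(u))$. To see this, split $u$ into nonempty compact open sets $u_1$ and $u_2$. By Theorem C, $H_*(D(u))$ comes from $D(u_1)$ and $\Lambda$ comes from $F(u_2)$, and these two subgroups commute.

So the square of the augmentation ideal $\mathfrak a\subset\mathbb Z[\Lambda]$ annihilates the relative groups $H_q(\tilde Y,BD(u))$. Suppose that $H$ is the first nonzero one. The spectral sequence
$$H_p\big(\Lambda;H_q(\tilde Y,BD(u))\big)\ \Longrightarrow\ H_{p+q}(Y,BF(u))=0$$
gives $H/\mathfrak aH=0$. Then $H=\mathfrak a^2H=0$, a contradiction. Hence $BD(u)\to\tilde Y$ is a homology isomorphism. ∎
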